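\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pyr}{\mathcal{P}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\PSA}{\textsf{PSA}}
\newcommand{\PFSA}{\textsf{PFSA}}

\title{\bfseries Synchronizing Bernoulli sequences:\\ a short proof by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbes introduced two algorithms that assemble a random trace from
independent Bernoulli sequences on overlapping alphabets. He proved
that the second one, which stacks independent pyramidal heaps, always
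produces a Bernoulli measure on infinite traces. He also proved that
every Bernoulli measure of a path model or of a ring model is produced
by one of the two algorithms.

We give a short and self-contained proof of these results. It rests on
the fact that a pyramid is still a pyramid after a proper prefix has
been removed. It uses no normal form, no spectral theory, no stopping
times, and no prior construction of Bernoulli measures.
\end{abstract}

\section{Introduction}

An execution of a concurrent system can be modelled as a
\emph{trace}: a word in which independent letters may be exchanged,
or equivalently a heap of pieces \cite{CF,DR,Viennot}. The memoryless
laws on infinite traces are the \emph{Bernoulli measures} of Abbes and
Mairesse \cite{AM}. Under such a law, the probability of starting with
a given finite trace is the product of the weights of its letters.
Equal weights give the uniform measure.

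Abbes \cite{Sync} asked how to sample these laws when each source of
randomness sees only a local alphabet. His Probabilistic
Synchronization Algorithm (\PSA) glues independent local sequences
along their common letters. It may deadlock and return a finite trace.
His Probabilistic Full Synchronization Algorithm (\PFSA) sets one
letter $a$ aside, uses the \PSA\ to draw pyramidal heaps with top $a$,
and stacks them forever.

The main theorem of \cite{Sync} says that, on any irreducible network
of alphabets, the output of the \PFSA\ follows a Bernoulli measure,
whose weights are the unique M\"obius extension of the weights of the
underlying \PSA. It comes with two completeness results: the \PSA\
reaches every Bernoulli and sub-Bernoulli measure of a path, and the
\PFSA\ reaches every Bernoulli measure of a ring. We prove all three
statements in full, as Theorems~\ref{thm:pfsa}, \ref{thm:path}
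and~\ref{thm:ring}.

The original proof builds the target measure first and then recognizes
it in the output. The weights are extended by applying
Perron--Frobenius theory to a matrix indexed by cliques, through the
Cartier--Foata normal form. The correspondence between M\"obius
valuations and Bernoulli measures \cite{AM} turns the extended weights
into a measure. The theory of asynchronous stopping times \cite{LLN}
then cuts this measure into independent pyramids. Paths need a further
computation with M\"obius polynomials. Abbes and Jug\'e
\cite{AJ17,AJ24} later extended the pyramidal generation of the uniform
measure to all irreducible trace monoids, with a recursive sampler.
There too the measure at infinity is obtained beforehand, as a weak
limit, and pyramids are weighed with M\"obius polynomials.

We compute the law of the output directly. Let $W_n$ be the product of
the first $n$ pyramids, and let $x$ be a trace of weight $f(x)$ with
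$k$ occurrences of $a$. Cancelling $x$ on the left gives
\[
\pr(W_{n+k}\text{ starts with }x)=f(x)\,\pr(x\cdot W_n\text{ is a pyramid}).
\]
The last probability tends to $1$, because one pyramid containing every
letter covers whatever lies under it. This identity replaces both the
construction of the measure and the stopping times. The same covering
pyramid replaces the Perron--Frobenius argument. For paths, the
inequalities we need come from running the \PSA\ on shorter paths.

Several ingredients are not new. The algorithms, the recursion for the
parameters of a path, and the reduction of rings to paths are those of
\cite{Sync}. Pyramids are due to Viennot \cite{Viennot}. The elementary
facts in points 1--4 of Lemma~\ref{lem:pyr} appear in \cite{LLN,AJ24},
and Lemma~\ref{lem:basic} is essentially in \cite{AM,Sync}. That the
pyramids with one occurrence of $a$ have total weight $1$ is used in
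\cite{Sync}; it is a trace analogue of Kraft's equality for prefix
codes \cite{BPR}. Bounding a random process by the total weight of its
possible prefixes is in the spirit of Moser and Tardos \cite{MT}. What
we contribute is the identity above and the two arguments that go with
it, Proposition~\ref{prop:restr} and the induction in
Theorem~\ref{thm:path}.

\medskip
\emph{Outline.}\quad Section~\ref{sec:ill} shows the arguments on three
letters. Sections~\ref{sec:traces} and~\ref{sec:measures} contain the
combinatorial and the probabilistic preliminaries.
Section~\ref{sec:psa} treats the \PSA\ and the path model, and
Section~\ref{sec:pfsa} treats the \PFSA\ and the ring model.
Section~\ref{sec:comp} records two quantitative consequences.

\section{Illustrating the two arguments}
\label{sec:ill}

Take the alphabets $\{a,c\}$ and $\{c,b\}$, so that $a$ and $b$ commute
and $c$ commutes with neither. This section is not used in the proofs.

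\subsection{Synchronizing two coins}

Toss a fair coin forever on each alphabet, and glue the $n$th $c$ of
one sequence to the $n$th $c$ of the other. The result is an infinite
trace, with weights $f(a)=f(b)=1/2$ and $f(c)=1/4$. The sum of the
weights of all finite traces is its mean number of prefixes, which is
infinite. So any summable system of weights with the same values at $a$
and $c$ gives $b$ a weight below $1/2$. We can then realize it by
lowering the probability of $b$ in the second coin.
Section~\ref{sec:path} repeats this step along a path.

\subsection{Stacking pyramids}

Keep the same weights, and use as blocks the traces $x\cdot a$, where
$x$ is a word in $b$ and $c$ that is empty or ends with $c$. Their total
weight is $\frac12(1+4\cdot\frac14)=1$. Let $W_n$ be a product of $n$
independent blocks. When $W_n$ starts with $b$, this $b$ may come from
any of the blocks, since it slides past blocks equal to $a$.

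We need not find out which block it comes from. Removing the initial
$b$ is a bijection from the values of $W_n$ that start with $b$ onto all
values of $W_n$ except $a^n$, and it divides weights by $f(b)$. Hence
$W_n$ starts with $b$ with probability $f(b)(1-2^{-n})$, which tends to
$f(b)$.

\section{Preliminaries on traces and pyramids}
\label{sec:traces}

\subsection{Networks, traces and heaps}

A \emph{network} is a tuple $(\Sigma_1,\dots,\Sigma_N)$ of finite
alphabets, with union $\Sigma$. Two letters are \emph{dependent} if
some $\Sigma_i$ contains both, and \emph{independent} otherwise. The
trace monoid $\M$ of the network is generated by $\Sigma$, subject to
the commutation of independent letters. Its unit is $\unit$, and
$|x|_b$ is the number of occurrences of $b$ in $x$. The monoid is
\emph{irreducible} if the dependence graph on $\Sigma$ is connected. A
\emph{clique} is a set of pairwise independent letters, possibly empty,
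which we identify with their product.

A finite or infinite word $b_1b_2\cdots$ defines a labelled poset, its
\emph{heap}. The \emph{pieces} are the positions, and piece $j$ has
label $b_j$. The order is generated by putting $j$ below $k$ whenever
$j<k$ and $b_j,b_k$ are dependent. In particular, pieces with the same
label form a chain. Let $\Mbar$ be the set of heaps up to isomorphism.
The finite heaps are the elements of $\M$, and the others are the
\emph{infinite traces}.

We call $x\in\M$ a \emph{prefix} of $\xi\in\Mbar$, and write $x\le\xi$,
if $\xi=x\cdot\eta$ for some $\eta\in\Mbar$. Let $\pi_i$ erase the
letters outside $\Sigma_i$. We use the following textbook facts
\cite{CP,DR,Viennot}.
\begin{itemize}
\item $\M$ is cancellative. The prefixes of $\xi$ correspond
bijectively to its finite downward closed sets of pieces, and the
remaining pieces form the heap $\eta$.
\item $x\le\xi$ holds if and only if $\pi_i(\xi)$ starts with
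$\pi_i(x)$ for every $i$.
\item If, for every $i$, one of $\pi_i(x)$ and $\pi_i(y)$ starts with
the other, then there is a trace $x\vee y$ whose $i$th projection is the
longer of the two for every $i$.
\end{itemize}
Given finite or infinite words $Y_i$ over $\Sigma_i$, consider the
traces $x$ such that each $Y_i$ starts with $\pi_i(x)$. This set is
closed under prefixes and under $\vee$. It is therefore the set of
prefixes of a unique element of $\Mbar$, the \emph{synchronization} of
$(Y_1,\dots,Y_N)$.

\subsection{Pyramidal heaps}

Fix a letter $a$, and let $\M'$ be the submonoid generated by
$\Sigma\setminus\{a\}$. A \emph{pyramid} is a finite trace whose only
maximal piece is labelled $a$. For $n\ge1$, let $\Pyr_n$ be the set of
pyramids with $n$ occurrences of $a$, and put $\V=\Pyr_1$. Each element
of $\V$ is $x\cdot a$ for a unique $x\in\M'$.

\begin{lemma}\label{lem:pyr}
\leavevmode
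\begin{enumerate}
\item If $x\cdot y$ is a pyramid and $y\ne\unit$, then $y$ is a pyramid.
\item If $y$ is a pyramid containing the label of every maximal piece
of $x$, then $x\cdot y$ is a pyramid.
\item A heap $\xi\in\Mbar$ has exactly one prefix in $\V$ if it
contains $a$, and none otherwise.
\item The product is a bijection from $\V^n$ onto $\Pyr_n$.
\item If $\M$ is irreducible, some $w\in\V$ contains every letter.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A maximal piece of $y$ is maximal in $x\cdot y$.

2. Each maximal piece of $x$ lies below a piece of $y$ with the same
label, hence below the top of $y$.

3. Such a prefix must consist of the lowest piece labelled $a$ and the
pieces below it. If $a$ occurs, these pieces do form an element of $\V$.

4. Products of pyramids are pyramids by point~2. Conversely, let
$z\in\Pyr_n$ with $n\ge2$. By point~3 and cancellation, $z$ factors
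uniquely as $v\cdot y$ with $v\in\V$. By point~1, $y\in\Pyr_{n-1}$, and
we conclude by induction.

5. Write each letter once, in order of non-increasing distance to $a$
in the dependence graph. Every letter other than $a$ has a dependent
letter somewhere to its right, so it is not maximal.
\end{proof}

\section{Preliminaries on Bernoulli measures}
\label{sec:measures}

\subsection{Valuations and multiplicative measures}

A \emph{valuation} is a morphism $f$ from $\M$ to the multiplicative
group of positive reals. For $A\subseteq\M$ we write
\[
f[A]=\sum_{x\in A}f(x)\in[0,\infty].
\]
The $\sigma$-algebra of $\Mbar$ is generated by the cylinders
$\{\xi: x\le\xi\}$, for $x\in\M$. We say that a random $\xi\in\Mbar$,
or its law, \emph{has valuation $f$} if $\pr(x\le\xi)=f(x)$ for all
$x\in\M$. Two cylinders are disjoint or meet in the cylinder of
$x\vee y$, so the valuation determines the law. Such a law is
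\emph{Bernoulli} if $\xi$ is almost surely infinite, and
\emph{sub-Bernoulli} if $\xi$ is almost surely finite.

The \emph{M\"obius transform} of $f$ is defined on cliques by
\[
h(c)=\sum_{\text{cliques }c'\supseteq c}(-1)^{|c'|-|c|}f(c').
\]
The valuation is \emph{M\"obius} if $h(\unit)=0$ and $h(c)>0$ for every
other clique. Write $\min\xi$ for the clique formed by the labels of the
minimal pieces of $\xi$.

\begin{lemma}\label{lem:basic}
Let $\xi$ have valuation $f$.
\begin{enumerate}
\item If $f[A]<\infty$, then $\xi$ almost surely has finitely many
prefixes in $A$. In particular, if $f[\M]<\infty$, then $\xi$ is almost
surely finite.
\item $\pr(\xi=x)=h(\unit)f(x)$ for $x\in\M$, and
$\pr(\min\xi=c)=h(c)$ for every clique $c$. In particular, if $\xi$ is
almost surely finite, then $h(\unit)>0$ and $f[\M]=1/h(\unit)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~1 is the first Borel--Cantelli lemma. For point~2, note that the
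events $x\cdot b\le\xi$, for $b$ in a set $B$ of letters, all hold
exactly when $B$ is a clique and $x\cdot B\le\xi$. By
inclusion--exclusion, the probability that $\xi=x\cdot\eta$ with
$\min\eta=c$ is thus $f(x)h(c)$. Take $c=\unit$, then $x=\unit$.
\end{proof}

\subsection{Restricting a Bernoulli measure}

\begin{proposition}\label{prop:restr}
Let $\M$ be irreducible, let $a$ be any letter, and let $f$ be the
valuation of a Bernoulli measure. Then:
\begin{enumerate}
\item $f[\M']<\infty$;
\item $f[\V]=1$, so that the restriction of $f$ to $\M'$ determines
$f(a)$;
\item $f$ is M\"obius.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ follow this measure, and let $w\in\V$ contain every letter.
By points 2 and 3 of Lemma~\ref{lem:pyr}, the map $x\mapsto x\cdot w$
injects $\M'$ into $\V$, and
\[
f[\M']\,f(w)\;\le\; f[\V]\;=\;\pr(a\text{ occurs in }\xi)\;\le\;1 .
\]
This proves point~1. Hence $\xi$ almost surely has finitely many
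prefixes in $\M'$. Being infinite, it contains $a$, and so $f[\V]=1$.
Since $f[\V]$ is $f(a)$ times a sum of values of $f$ on $\M'$, point~2
follows.

For point~3, we have $h(\unit)=\pr(\xi=\unit)=0$. Given a nonempty
clique $c$, append the remaining letters to it one at a time, each
dependent on an earlier one. The resulting trace $z$ contains every
letter and has $\min z=c$. So $z\le\xi$ forces $\min\xi=c$, and
$h(c)\ge f(z)>0$.
\end{proof}

Point~3 will serve only to state Theorem~\ref{thm:pfsa} in the terms of
\cite{Sync}. Its converse, proved in \cite{AM}, is not needed.

\section{Synchronization of local sequences}
\label{sec:psa}

\subsection{The \PSA\ and its law}

Give each $\Sigma_i$ a positive probability or sub-probability
distribution $p_i$. Independently for each $i$, write a word $Y_i$ by
repeatedly appending the letter $b$ with probability $p_i(b)$, or
stopping with the remaining probability. The output of the \PSA\ is the
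synchronization $X$ of $(Y_1,\dots,Y_N)$.

A trace $x$ is a prefix of $X$ exactly when each $Y_i$ starts with
$\pi_i(x)$. By independence, $X$ therefore has the valuation given on
letters by
\begin{equation}\label{eq:psa}
b\longmapsto\prod_{i\,:\,b\in\Sigma_i}p_i(b).
\end{equation}

\subsection{The path model}
\label{sec:path}

The \emph{path model} has letters $a_0,\dots,a_N$, with $N\ge1$, and
alphabets $\Sigma_i=\{a_{i-1},a_i\}$ for $1\le i\le N$.

\begin{lemma}\label{lem:nodeadlock}
On a path, if every $p_i$ is a probability distribution, then the
output of the \PSA\ is infinite.
\end{lemma}

\begin{proof}
Suppose that the output is a finite trace $x$. The word $Y_i$ is
infinite; let $b_i$ be its first letter after $\pi_i(x)$. Since $a_0$
cannot be appended to $x$, we have $b_1=a_1$. Since $a_1$ cannot be
appended either, $b_2=a_2$, and so on. Finally $b_N=a_N$, so $a_N$ can
be appended, a contradiction.
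\end{proof}

Let $f$ be a valuation of the path model, and put $t_j=f(a_j)$. Starting
from $r_0=1$, and as long as $t_{i-1}<r_{i-1}$, define a positive
probability distribution $p_i$ and a number $r_i$ by
\begin{equation}\label{eq:rec}
p_i(a_{i-1})=\frac{t_{i-1}}{r_{i-1}},\qquad
p_i(a_i)=r_i=1-\frac{t_{i-1}}{r_{i-1}}.
\end{equation}

\begin{theorem}\label{thm:path}
Let $f$ be a valuation of the path model.
\begin{enumerate}
\item If $f$ is the valuation of a Bernoulli measure, then exactly one
tuple of positive probability distributions makes the \PSA\ produce this
measure. It is given by~\eqref{eq:rec}.
\item If $f[\M]<\infty$, then~\eqref{eq:rec}, with $p_N(a_N)$ lowered
to $t_N$, makes the \PSA\ produce an almost surely finite trace with
valuation $f$. In particular, the \PSA\ reaches every sub-Bernoulli
measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\M_k$ be generated by $a_0,\dots,a_k$. If $k\ge1$ and
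$p_1,\dots,p_k$ are defined, run the \PSA\ with them on
$(\Sigma_1,\dots,\Sigma_k)$. By Lemma~\ref{lem:nodeadlock}
and~\eqref{eq:psa}, it produces a Bernoulli measure for $\M_k$, whose
valuation $g_k$ satisfies
\[
g_k(a_j)=t_j\quad(j<k),\qquad g_k(a_k)=r_k .
\]
By Lemma~\ref{lem:basic}, $g_k[\M_k]=\infty$.

We claim that if $f[\M_k]<\infty$, then $t_j<r_j$ for all $j\le k$. For
$k=0$, this is the convergence of a geometric series. For $k\ge1$,
induction gives $t_j<r_j$ for $j<k$, so $g_k$ is defined. If we had
$t_k\ge r_k$, we would get $f[\M_k]\ge g_k[\M_k]=\infty$. This proves
the claim.

In case~1, Proposition~\ref{prop:restr} with $a=a_N$ gives
$f[\M_{N-1}]<\infty$, so $p_1,\dots,p_N$ are defined. The valuations $f$
and $g_N$ both come from Bernoulli measures, and they agree on
$\M_{N-1}$. By the same proposition they are equal. For uniqueness,
equate~\eqref{eq:psa} with $f$ at $a_0,\dots,a_{N-1}$ in turn: this
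forces~\eqref{eq:rec}.

In case~2, the claim gives $t_N<r_N$. Lowering $p_N(a_N)$ to $t_N$
leaves a sub-probability distribution and turns~\eqref{eq:psa} into
$f$. By Lemma~\ref{lem:basic}, the output is almost surely finite, and
every sub-Bernoulli measure falls under this case.
\end{proof}

\section{Full synchronization by stacking pyramids}
\label{sec:pfsa}

Throughout this section $\M$ is irreducible and $a$ is a fixed letter.

\subsection{The random walk with pyramidal steps}

The next theorem is the core of the proof. It does not assume that any
measure with valuation $f$ exists.

\begin{theorem}\label{thm:walk}
Let $f$ be a valuation with $f[\V]=1$. Let $V_1,V_2,\dots$ be
independent, with $\pr(V_j=v)=f(v)$ for $v\in\V$. Then the infinite
trace $\xi=V_1\cdot V_2\cdots$ has valuation $f$.
\end{theorem}

\begin{proof}
Put $W_n=V_1\cdots V_n$. By point~4 of Lemma~\ref{lem:pyr}, $W_n$ takes
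each value $z\in\Pyr_n$ with probability $f(z)$.

Fix $x\in\M$ and $n\ge1$, and let $k=|x|_a$. If
$x\cdot y\in\Pyr_{n+k}$, then $y\in\Pyr_n$ by point~1 of that lemma.
Since $\M$ is cancellative,
\begin{equation}\label{eq:key}
\pr(x\le W_{n+k})
=\sum_{\substack{y\in\Pyr_n\\ x\cdot y\text{ a pyramid}}}f(x)f(y)
=f(x)\,\pr(x\cdot W_n\text{ is a pyramid}).
\end{equation}
Let $w\in\V$ contain every letter. By point~2 of the lemma,
$x\cdot W_n$ is a pyramid as soon as one of $V_1,\dots,V_n$ equals $w$.
This has probability $1-(1-f(w))^n$, which tends to $1$. The left side
of~\eqref{eq:key} increases to $\pr(x\le\xi)$, which is therefore
$f(x)$.
\end{proof}

Together with Proposition~\ref{prop:restr}, this shows that $f$ is the
valuation of a Bernoulli measure if and only if $f[\V]=1$.

\subsection{The \PFSA\ and its law}

Delete $a$ from every alphabet. The reduced network has monoid $\M'$.
Choose local distributions on it for which the output $X$ of the \PSA\
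is almost surely finite, and let $f'$ be the valuation of $X$.

One round of the \PFSA\ draws independent copies of $X$ until
$X\cdot a$ is a pyramid, and returns this pyramid. The output of the
\PFSA\ is the product $V_1\cdot V_2\cdots$ of the pyramids returned by
an infinite sequence of independent rounds.

\begin{theorem}\label{thm:pfsa}
The output of the \PFSA\ follows a Bernoulli measure. Its valuation $f$
is the extension of $f'$ given by
\[
f(a)=\frac1S,\qquad S=\sum_{x\in\M'\,:\;x\cdot a\in\V}f'(x).
\]
It is the only extension of $f'$ that is the valuation of a Bernoulli
measure, and the only extension that is M\"obius.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}, $\pr(X=x)=\varepsilon f'(x)$, where
$\varepsilon>0$ is the M\"obius transform of $f'$ at $\unit$. A draw is
accepted with probability $\varepsilon S$, so $S$ is finite, and
$S\ge f'(\unit)=1$. Hence a round terminates almost surely, and it
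returns $x\cdot a\in\V$ with probability $f'(x)/S=f(x\cdot a)$. Thus
$f[\V]=1$, and Theorem~\ref{thm:walk} gives the law of the output.

By Proposition~\ref{prop:restr}, no other extension comes from a
Bernoulli measure, and $f$ is M\"obius. Finally, for any extension of
$f'$, the value $h(\unit)$ is an affine function of the weight of $a$,
with constant term $\varepsilon\ne0$. It vanishes for at most one
weight, so no other extension is M\"obius.
\end{proof}

\subsection{The ring model}

The \emph{ring model} is obtained from the path on $a_0,\dots,a_N$ by
adding a letter $a$ and the two alphabets $\{a_N,a\}$ and $\{a,a_0\}$.
Its monoid is irreducible. By symmetry, any letter of a ring can play
the role of $a$.

\begin{theorem}\label{thm:ring}
Every Bernoulli measure of a ring model, and in particular the uniform
measure, is the law of the output of the \PFSA\ for suitable local
distributions.
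\end{theorem}

\begin{proof}
Let $f$ be the valuation of the measure. By
Proposition~\ref{prop:restr}, $f[\M']<\infty$. The reduced network is
the path together with the singletons $\{a_N\}$ and $\{a_0\}$. On the
path, take the distributions of point~2 of Theorem~\ref{thm:path}. On
each singleton, take the mass $1$, which leaves~\eqref{eq:psa}
unchanged. The \PSA\ then has valuation $f|_{\M'}$, and its output is
almost surely finite. By Theorem~\ref{thm:pfsa}, the \PFSA\ produces the
only Bernoulli measure whose valuation extends $f|_{\M'}$, which is the
given one.
\end{proof}

The degenerate ring with two letters ($N=0$) is handled in the same way,
with masses $f(a_0)$ and $1$ on its two singletons.

\section{Computational issues}
\label{sec:comp}

The linear growth of the output, observed in \cite{Sync}, also follows
from counting prefixes. A trace of length $\ell$ has at least $\ell+1$
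prefixes, and the mean number of prefixes of $X$ is
$f'[\M']=1/\varepsilon$. So $X\cdot a$ has mean length at most
$1/\varepsilon$. A round makes $f(a)/\varepsilon$ draws on average. By
Wald's identity, it handles at most $f(a)/\varepsilon^2$ pieces on
average, rejected ones included, and it adds at least one piece to the
output.

Identity~\eqref{eq:key} also controls the error made by stopping after
finitely many rounds. For every trace $x$, every $n\ge1$, and every
$w\in\V$ containing all letters,
\[
0\;\le\; f(x)-\pr\bigl(x\le W_{n+|x|_a}\bigr)\;\le\; f(x)\bigl(1-f(w)\bigr)^n .
\]

As in \cite{Sync}, we do not show that the \PFSA\ can be tuned to a
prescribed measure on an arbitrary network. By
Theorem~\ref{thm:pfsa}, this is possible exactly when, for some letter
$a$, the restriction of the target valuation to $\M'$ has the product
form~\eqref{eq:psa} on the reduced network. Samplers for the uniform
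measure of a general irreducible monoid, based on other primitives, are
given in \cite{AJ17,AJ24}.

\end{document}
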